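\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathsf D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Lk}{Lk}
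\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Poincar\'e duality in intersection (co)homology over a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedman and McClure proved that cap product with the fundamental class gives Poincar\'e duality in intersection (co)homology over a field. We extend their theorem to all Gorenstein rings, with no condition on the stratified pseudomanifold, by letting perversities depend on a prime ideal and adding its height to the top perversity. We show that the Gorenstein condition and the height term are both necessary. For ordinary perversities we also find the Poincar\'e dual of intersection cohomology over an arbitrary ring.
\end{abstract}

\tableofcontents

\section{Introduction}

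Goresky and MacPherson invented intersection homology in order to recover Poincar\'e duality on singular spaces \cite{GM1,GM2}. Friedman and McClure \cite{FM} put this duality in the form familiar from manifolds. They define intersection cochains as the linear dual of intersection chains. For a field $F$ and an $F$-oriented stratified pseudomanifold $X$ of dimension $n$, they prove that cap product with the fundamental class is an isomorphism
\[
I_{\bar p}H^i_c(X;F)\to I^{\bar q}H_{n-i}(X;F)
\]
whenever $\bar p(Z)+\bar q(Z)=\codim Z-2$ for all singular strata $Z$. With integer coefficients this is false. For the open cone on $\R P^3$, with $\bar p=\bar q=1$ and $i=3$, the two groups are $0$ and $\Z/2$. The known cap product dualities over rings either restrict the space or use cochains that are not dual to the chains.

In this paper we do neither. For a commutative Noetherian ring $R$, we let a perversity be an integer $\bar p(Z,\fp)$ depending on a stratum $Z$ and, monotonically, on a prime ideal $\fp$. We construct the corresponding intersection chains, define cochains as their (derived) dual, and obtain cup and cap products. Our main result, Theorem \ref{T: duality}, says that if $R$ is Gorenstein then, for every $R$-oriented $X$, cap product with the fundamental class is an isomorphism
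\[
I_{\bar p}H^i_c(X;R)\to I^{\bar q}H_{n-i}(X;R)
\]
whenever
\begin{equation}\label{E: dual}
\bar p(Z,\fp)+\bar q(Z,\fp)=\codim Z+\hgt\fp-2 .
\end{equation}
For a field this is the theorem of \cite{FM}. It also covers $\Z$, $\Z/m$, $\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$ and all regular rings. We prove it with local coefficients, without orientability, and for any ring with a dualizing complex.

Theorem \ref{T: converse} shows that this is the whole range of duality with $R$-valued cochains. If the groups for $\bar p$ and $\bar q$ are finitely generated and abstractly dual, for all compact oriented $X$ and all finite free coefficient complexes, then $R$ is Gorenstein and \eqref{E: dual} holds.

For an ordinary perversity $\bar p$ one can still ask for the Poincar\'e dual of $I_{\bar p}H^*_c$ over other rings. Theorem \ref{T: any ring} answers this for every ring and every local system. The dual is computed by intersection chains of the classical complementary perversity $\bar q$, taken term by term in an injective resolution of the coefficients. Over $\Z$ the answer is especially simple (Corollary \ref{C: integers}). It is the homology of the complex of integral singular chains $\xi$ for which
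\[
m\xi=a+\partial b
\]
for some integer $m\neq0$ and some combinations $a,b$ of $\bar q$-allowable simplices.

The height in \eqref{E: dual} can be seen on a cone $cL$. The intersection chains of $cL$ are a truncation of those of $L$, and duality passes from $L$ to $cL$ if dualizing carries one truncation to another. Over a Gorenstein ring, the dual of the residue field at $\fp$ lies in degree $\hgt\fp$. So the dual of truncation in a fixed degree is a truncation whose degree varies with $\fp$. We build such truncations into singular chains by applying them to the link of each singular face. The products then come from a unique extension property, which takes the place of the K\"unneth theorem used in \cite{FM}.

\begin{remark}
Friedman \cite[Section 8.2]{F20} proves cap product duality over a Dedekind domain for spaces that are locally torsion free in the sense of Goresky and Siegel \cite{GS}. Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST1} prove it over any commutative ring for their blown-up cochains, which are in general not dual to intersection chains. The difference between the two cohomologies over a principal ideal domain is studied in \cite{ST}.
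\end{remark}

\begin{remark}
The closest earlier result is Friedman's Verdier duality theorem for torsion-sensitive Deligne sheaves over a principal ideal domain \cite{F19}, which builds on \cite[3.3]{BBD}, \cite{GS} and \cite{CS}. For such rings our perversities are his. We add a singular chain complex and a cap product for his theory (Remark \ref{R: special}), and we remove the restriction on the ring.
\end{remark}

\begin{remark}
The truncations we use are those of the perverse coherent $t$-structures of Deligne and Bezrukavnikov \cite{AB}; see also \cite{AJS}. Kashiwara \cite{Ka} has used codimension in $\Spec R$ to build a self-dual generalized $t$-structure on constructible sheaves over a regular ring. Our extension argument is modeled on the axiomatic method of \cite{GM2}. Like the products of \cite{FM}, ours are not given by formulas on individual cochains.
\end{remark}

The paper is organized as follows. Section \ref{S: background} fixes notation and collects the algebra and sheaf theory we need. Section \ref{S: chains} constructs the chains and proves the cone formula. Section \ref{S: products} constructs the products, and Section \ref{S: duality} proves duality. Section \ref{S: converse} contains the converse, and Section \ref{S: any ring} treats arbitrary rings. Appendix \ref{A: links} proves a lemma about links, and Appendix \ref{A: comparison} compares our constructions with those of \cite{FM}.

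\section{Background}\label{S: background}

Until Section \ref{S: any ring}, $R$ is a commutative Noetherian ring. We write $\kappa(\fp)$ for its residue fields, $\D(R)$ for its derived $\infty$-category, and $\D^b_f$ for the complexes with finitely generated total cohomology. Upper and lower indices are related by $M^i=M_{-i}$.

\subsection{Stratified pseudomanifolds}\label{S: pm}

Throughout, $X$ is an $n$-dimensional stratified pseudomanifold in the sense of \cite[Definition 2.1]{FM}. It need not be compact, normal or orientable, and it may have strata of codimension one. Its skeleta are $X^j$, and its strata are the components of the manifolds $X_j=X^j-X^{j-1}$. We put $X_{>j}=X_{\geq j+1}=X-X^j$, and we write $o$ for the integral orientation system of $X_n$.

A point of $X_j$, $j<n$, has a basis of \emph{distinguished neighborhoods} $N\cong\R^j\times cL$, where $cL$ is the open cone on a compact stratified pseudomanifold $L$. Each meets finitely many strata. We put $N^\circ=N-X_j\cong\R^j\times(0,1)\times L$ and regard $L$ as a slice of $N^\circ$.

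An \emph{ordinary perversity} is a function $\bar p$ from the singular strata to $\Z$. An example is $\bar t(Z)=\codim Z-2$. A singular $i$-simplex $\sigma$ is \emph{$\bar p$-allowable} if, for each singular stratum $Z$, the set $\sigma^{-1}(Z)$ lies in the skeleton of $\Delta^i$ of dimension $i-\codim Z+\bar p(Z)$. For a local system $\mc E$ on $X_n$, let $S_*(X;\mc E)$ be the complex of singular chains in which the coefficient of $\sigma$ is a section of $\sigma^*\mc E$ over $\sigma^{-1}(X_n)$. The intersection chains of \cite[Section 2.2]{FM} are the chains $\xi$ such that $\xi$ and $\partial\xi$ involve only allowable simplices. We denote this complex by $I^{\bar p}S_*(X;\mc E)$.

A \emph{coefficient system} is a complex of local systems of $R$-modules on $X_n$ whose stalks have bounded cohomology. It is \emph{finite} if its stalks lie in $\D^b_f$.

\subsection{Truncations and perversities}

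Call $\phi:\Spec R\to\Z$ \emph{monotone} if $\fp\subset\fq$ implies $\phi(\fp)\leq\phi(\fq)$. For such $\phi$ put
\[
\D^{\leq\phi}=\{M : H^i(M)_\fp=0\text{ whenever }i>\phi(\fp)\},
\]
and let $\D^{>\phi}=\D^{\geq\phi+1}$ be its right orthogonal. By \cite[Section 3]{AJS}, $\D^{\leq\phi}$ is the aisle of a $t$-structure and is generated by the objects $(R/\fp)[-\phi(\fp)]$. So each $M$ has a truncation triangle $\tau^{\leq\phi}M\to M\to\tau^{>\phi}M$. Localizing at each prime shows that
\begin{equation}\label{E: tensor}
\D^{\leq\phi}\otimes^L\D^{\leq\psi}\subset\D^{\leq\phi+\psi}.
\end{equation}

\begin{lemma}\label{L: bass}
Suppose $H^i(M)=0$ for $i\ll0$. Then $M\in\D^{>\phi}$ if and only if $\Ext^i_{R_\fp}(\kappa(\fp),M_\fp)=0$ for all $\fp$ and all $i\leq\phi(\fp)$.
\end{lemma}

\begin{proof}
Membership in $\D^{>\phi}$ means that $\Ext^i_R(R/\fp,M)=0$ for $i\leq\phi(\fp)$, and this localizes to the stated condition. Conversely, the condition says that the injective hull of $R/\fq$ occurs in the minimal injective resolution of $M$ only in degrees $>\phi(\fq)$. This hull receives no nonzero map from $R/\fp$ unless $\fp\subset\fq$.
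\end{proof}

By a \emph{dualizing complex} we mean a complex $W\in\D^b_f$ of injectives, with $W^i=0$ for $i\ll0$, such that $M\mapsto M^\vee=\Hom_R(M,W)$ preserves $\D^b_f$ and $M\to M^{\vee\vee}$ is an equivalence on $\D^b_f$. There is then a monotone function $h$ with
\[
\RHom_{R_\fp}(\kappa(\fp),W_\fp)\simeq\kappa(\fp)[-h(\fp)];
\]
see \cite[V.3 and V.7]{RD}. If $R$ is Gorenstein, meaning that each $R_\fp$ has finite injective dimension over itself, we always take $W$ to be an injective resolution of $R$. Then $h=\hgt$. That this $W$ is dualizing is classical when $R$ has finite Krull dimension. In general one also needs the vanishing of $\Ext^i_R(M,R)$ for $M$ finitely generated and $i\gg0$, which is due to Goto \cite{Go}.

The next result is \cite[Lemma 3.3 and Theorem 3.10]{AB} in finite Krull dimension. We include a short proof that covers the general case.

\begin{proposition}\label{P: algebra}
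Suppose $R$ has a dualizing complex and that $\phi$ and $h-\phi$ are monotone. Let $M\in\D^b_f$.
\begin{enumerate}
\item $M\in\D^{\leq\phi}$ if and only if $M^\vee\in\D^{\geq h-\phi}$, and $M\in\D^{\geq\phi}$ if and only if $M^\vee\in\D^{\leq h-\phi}$.
\item $\tau^{\leq\phi}M$ and $\tau^{>\phi}M$ lie in $\D^b_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $\kappa=\kappa(\fp)$, adjunction gives
\[
\RHom_{R_\fp}(\kappa,(M^\vee)_\fp)\simeq\Hom_\kappa(\kappa\otimes^LM,\kappa)[-h(\fp)].
\]
By Nakayama's lemma, $\kappa\otimes^LM$ and $M_\fp$ have their top cohomology in the same degree. Lemma \ref{L: bass} now gives the first half of part 1, and the second half follows by biduality.

For part 2, it is harmless to replace $M$ by the cone of a map $M'\to M$ with $M'\in\D^{\leq\phi}\cap\D^b_f$, since this does not change $\tau^{>\phi}M$. Likewise we may replace $M$ by the fiber of a map to an object of $\D^{>\phi}\cap\D^b_f$. We use Noetherian induction on the support of $M$ and, for a minimal prime $\fp$ of the support, induction on the length of $H^*(M)_\fp$.

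Let $i$ be least with $H^i(M)_\fp\neq0$. Then $\Ext^i_R(R/\fp,M)_\fp$ is the socle of $H^i(M)_\fp$. Hence there is a map $(R/\fp)[-i]\to M$ whose cone has smaller length at $\fp$ and no larger support. If $i\leq\phi(\fp)$ we are done. Otherwise $(M^\vee)_\fp$ lies in degrees $<h(\fp)-\phi(\fp)$. Apply the same construction to $M^\vee$ and dualize. By part 1 we get a map from $M$ to an object of $\D^{>\phi}\cap\D^b_f$, whose fiber has smaller length at $\fp$ and no larger support.
\end{proof}

\begin{definition}
A \emph{monotone perversity} assigns a monotone function $\bar p(Z)=\bar p(Z,-)$ on $\Spec R$ to each singular stratum $Z$. If $R$ has a dualizing complex, put
\[
\bar t_R(Z,\fp)=\codim Z+h(\fp)-2,\qquad D\bar p=\bar t_R-\bar p .
\]
We call $\bar p$ an \emph{$R$-perversity} if $\bar p$ and $D\bar p$ are both monotone.
\end{definition}

The $R$-perversities include the ordinary ones and are closed under $D$.

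\subsection{Sheaves and cosheaves}

Sheaves take values in $\D(R)$, and all operations on them are derived. Since $X$ is locally compact and locally of finite covering dimension, equivalences of sheaves are detected on stalks. A \emph{cosheaf} is a covariant functor from open sets to $\D(R)$ that vanishes on $\emptyset$, satisfies Mayer--Vietoris, and takes directed unions to colimits. We use two facts.
\begin{enumerate}
\item[(S1)] The functor $\mc F\mapsto\Gamma_c(-;\mc F)$ is an equivalence from sheaves to cosheaves \cite[Theorem 5.5.5.1]{HA}. For $K$ closed, the cofiber of $\Gamma_c(X-K;\mc F)\to\Gamma_c(X;\mc F)$ is $\Gamma_c(K;\mc F)=\Gamma_c(X;R_K\otimes\mc F)$.
\item[(S2)] Suppose $\mc F$ is locally bounded and locally constant on each stratum. If $\iota:Z\to X$ is the inclusion of a singular stratum of dimension $j$, then $\iota^!\mc F$ is locally constant. Its stalk at $x$ is $\Gamma_c(N;\mc F)[j]$, where $N$ is a distinguished neighborhood of $x$ \cite[Section V.3]{Bo}.
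\end{enumerate}

\section{Intersection chains}\label{S: chains}

In this section $\bar p$ is a monotone perversity and $\mc E$ is a coefficient system.

\subsection{The definition}\label{S: definition}

An \emph{exit simplex} is a singular simplex $\sigma$ for which each $\sigma^{-1}(X^j)$ is empty or a front face. These are the filtered simplices of \cite{CST2}. The exit simplices in a subspace $Y$ form a simplicial set $E(Y)$. By \cite[Theorem A.6.4]{HA}, the exit simplices of a stratified pseudomanifold form a quasi-category.

Let $S$ be a simplicial set with a map to $E(X)$. Write $S_j$, $S_{>j}$ and $S_{\geq j}$ for the parts of $S$ over $E(X_j)=\Sing X_j$, $E(X_{>j})$ and $E(X_{\geq j})$. A simplex $\rho$ of $S_j$ lies over a single stratum $Z(\rho)$, and its \emph{link} is
\[
\Lk_S(\rho)=(S_{\rho/})_{>j}.
\]
Thus an $m$-simplex of the link is a simplex of $S$ with front face $\rho$ and $m+1$ further vertices, all in $S_{>j}$. Passing to the back face gives a map $\Lk_S(\rho)\to S_{>j}$. Deleting a vertex of $\rho$ gives a face map $\Lk_S(\rho)\to\Lk_S(d_i\rho)$ over $S_{>j}$.

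For each singular stratum put $\phi_Z=\bar p(Z)-\codim Z+1$. Choose an endofunctor $T_Z$ of chain complexes, not necessarily additive, with a natural map $T_ZM\to M$ representing $\tau^{\leq\phi_Z}M\to M$. One exists by the small object argument: form $M\to M'$ by repeatedly coning off all chain maps from fixed projective resolutions of the objects $(R/\fp)[-i]$ with $i\leq\phi_Z(\fp)$, and put $T_ZM=\Cone(M\to M')[-1]$.

\begin{definition}\label{D: chains}
We define $C(S)$ for $S=S_{\geq j}$ by descending induction on $j$. If $S=S_n$, it is the unnormalized chain complex of $S$ with coefficients in $\mc E$. For $j<n$, let $B_j(S)$ be the direct sum total complex of
\[
\cdots\to\bigoplus_{\rho\in S_j,\ \dim\rho=1}T_{Z(\rho)}C(\Lk_S\rho)\to\bigoplus_{\rho\in S_j,\ \dim\rho=0}T_{Z(\rho)}C(\Lk_S\rho),
\]
where the arrows are alternating sums of face maps. The back face maps give a map $B_j(S)\to C(S_{>j})$, and $C(S)$ is its mapping cone.

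For $Y\subset X$ put $I^{\bar p}C_*(Y;\mc E)=C(E(Y))$, abbreviated $C(Y)$. Its homology is $I^{\bar p}H_*(Y;\mc E)$. Relative complexes are defined as cofibers.
\end{definition}

Quasi-isomorphic coefficient systems give quasi-isomorphic complexes. So do two choices $T_Z$ and $T'_Z$, since both can be compared with $T'_ZT_Z$.

\paragraph{A description by singular chains.}
Let $\mc E$ be a single local system. If every $T_Z$ is replaced by the identity, Definition \ref{D: chains} gives the subcomplex of $S_*(X;\mc E)$ spanned by exit simplices. So if the $T_Z$ are subfunctors of the identity, we get a complex of singular chains.

This can be arranged whenever each $\bar p(Z)$ takes values in a set $\{p_Z,p_Z+1\}$. That includes ordinary perversities and all $R$-perversities over a Dedekind domain. Let $\Phi_Z$ be the set of primes where the value is $p_Z+1$, and let $a=\codim Z-2-p_Z$. As in the torsion-tipped truncation of \cite{F19}, let $T_ZM$ consist of all $M_i$ with $i>a$ and of those cycles in $M_a$ whose homology class has support in $\Phi_Z$. Then $T_ZM\in\D^{\leq\phi_Z}$. The quotient lies in $\D^{>\phi_Z}$, because it has no homology above degree $a$ and its $H_a$ has no nonzero element supported in $\Phi_Z$.

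To spell out the result, let $\xi$ be a homogeneous chain of exit simplices, and let $\rho$ be an exit simplex with last vertex in a singular stratum $Z\subset X_j$. Let $\lk_\rho\xi$ be the part of $\xi$ whose simplices have $\rho$ as their face in $X^j$. We view it as a chain of degree $\deg\xi-\dim\rho-1$ in $(E(X)_{\rho/})_{>j}$. Then $\xi\in I^{\bar p}C_*(X;\mc E)$ if and only if each nonzero $\lk_\rho\xi$ either has degree $>a$, or is a cycle of degree $a$ whose class in $H_aC((E(X)_{\rho/})_{>j})$ is supported in $\Phi_Z$. These conditions are read in order of decreasing $j$.

For an ordinary perversity we take $\Phi_Z=\Spec R$. The degree condition then says that the simplices of $\xi$ are allowable, and the cycle condition says that those of $\partial\xi$ are. The resulting inclusion in $I^{\bar p}S_*(X;\mc E)$ is a quasi-isomorphism (Proposition \ref{P: compare chains}).

\subsection{Mayer--Vietoris and the cone formula}

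Call $S$ \emph{layered} if it is a quasi-category and every $S_j$ is a Kan complex. Examples are $E(U)$ for $U$ open and $E(L)$ for $L\subset N^\circ$.

\begin{lemma}\label{L: invariance}
Let $f:S\to S'$ be a map of layered simplicial sets over $E(X)$. If $f$ is an equivalence of quasi-categories, then $C(f)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Isomorphic vertices lie over the same $X_j$, so $f$ restricts to equivalences on each $S_j$ and $S_{>j}$. We use descending induction on $j$, with $S=S_{\geq j}$. The case $j=n$ is homotopy invariance of homology with local coefficients.

The map $S_{\rho/}\to S$ is a left fibration \cite[Corollary 2.1.2.2]{HTT}, so links are layered. Restriction to the last vertex of $\rho$ is an equivalence of undercategories, and all edges of $\rho$ are invertible. Hence the face maps between links are equivalences. By induction, $\rho\mapsto H_t(T_{Z(\rho)}C(\Lk_S\rho))$ is a local system $\mc H_t$ on $S_j$. Filtering by $\dim\rho$ gives a convergent spectral sequence
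\begin{equation}\label{E: ss}
H_s(S_j;\mc H_t)\Rightarrow H_{s+t}(B_j(S)).
\end{equation}
Since $f$ induces equivalences of links \cite[Proposition 1.2.9.3]{HTT}, it induces an isomorphism of these spectral sequences. The five lemma completes the induction.
\end{proof}

The proof of the following lemma is in Appendix \ref{A: links}.

\begin{lemma}\label{L: links}
Let $x\in X_j$, with $j<n$.
\begin{enumerate}
\item For each open $U\ni x$, the inclusion $\Lk_{E(U)}(x)\to\Lk_{E(X)}(x)$ is an equivalence.
\item For each distinguished neighborhood $N$ of $x$, the back face map $\Lk_{E(N)}(x)\to E(N^\circ)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{P: cone}
The functor $U\mapsto I^{\bar p}C_*(U;\mc E)$ is a cosheaf. If $N\cong\R^j\times cL$ is a distinguished neighborhood of a point of $Z$, then:
\begin{enumerate}
\item $C(L)\to C(N^\circ)$ is an equivalence, and $C(N^\circ)\to C(N)$ is the truncation map $C(L)\to\tau^{>\phi_Z}C(L)$.
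\item If $K\subset\R^j$ is a closed ball and $y\in K$, then
\[
C(N,N-K)\xrightarrow{\ \simeq\ }C(N,N-\{y\})\simeq(\tau^{\leq\phi_Z}C(L))[j+1].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The complex $C(U)$ has a finite natural filtration by the complexes $C(U\cap X_{\geq j})$. The first term is the singular chain complex of $U\cap X_n$. The other quotients are $B_j(E(U\cap X_{\geq j}))[1]$. By Lemmas \ref{L: invariance} and \ref{L: links}(1), we may replace the links in $U$ by links in $X$ in these quotients. Each quotient then becomes the chain complex of $\Sing(U\cap X_j)$ with coefficients in a system of complexes that does not depend on $U$. By \eqref{E: ss} and the theorem of small simplices, this is a cosheaf. Hence so is $C$.

We have $E(N^\circ)=\Sing(\R^j\times(0,1))\times E(L)$, so $C(L)\simeq C(N^\circ)$ by Lemma \ref{L: invariance}. By Lemma \ref{L: links}(2), the back face maps identify the system $\rho\mapsto T_ZC(\Lk_{E(N)}\rho)$ with the constant system $T_ZC(N^\circ)$, up to quasi-isomorphism. Thus, naturally for open $U\subset N$,
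\[
B_j(E(U))\simeq S_*(U\cap\R^j;\Z)\otimes T_ZC(N^\circ).
\]
For $U=N$, the map to $C(N^\circ)$ is the augmentation tensored with $T_ZC(N^\circ)\to C(N^\circ)$. This proves part 1. Part 2 follows by comparing $U=N$, $N-K$ and $N-\{y\}$, all of which contain $N^\circ$.
\end{proof}

\begin{proposition}\label{P: finite}
Suppose $R$ has a dualizing complex, $\bar p$ is an $R$-perversity and $\mc E$ is finite. Then the complexes $C(L)$ above and their two truncations lie in $\D^b_f$. If $X$ is compact, so does $C(X)$.
\end{proposition}

\begin{proof}
We use Wilder's argument, as in \cite[Section V.3]{Bo}. Let $Y$ be an open set that meets finitely many strata, and suppose the first assertion holds for those strata. Write $H_i(V)$ for $H_i(C(V))$. The filtration in the last proof and \eqref{E: ss} show that $H_i(V)=0$ for $|i|$ large, uniformly for open $V\subset Y$.

We claim that if $K\subset V\subset Y$, with $K$ compact and $V$ open, then $K$ has a neighborhood $V'\subset V$ such that $H_i(V')\to H_i(V)$ has finitely generated image. We use ascending induction on $i$. The claim holds when $K$ lies in a distinguished neighborhood or a regular ball inside $V$. So it suffices to pass from $K_1$ and $K_2$, with neighborhoods $V_1$ and $V_2$ as in the claim, to $K_1\cup K_2$.

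By the claim in degree $i-1$ for $K_1\cap K_2$, there are neighborhoods $V'_1\subset V_1$ and $V'_2\subset V_2$ of $K_1$ and $K_2$ such that $H_{i-1}(V'_1\cap V'_2)\to H_{i-1}(V_1\cap V_2)$ has finitely generated image. Then the composite
\[
H_i(V'_1\cup V'_2)\to H_i(V_1\cup V_2)\to H_{i-1}(V_1\cap V_2)
\]
has finitely generated image. Its kernel maps into the image of $H_i(V_1)\oplus H_i(V_2)$ in $H_i(V)$, which is finitely generated. This proves the claim.

Take $Y=V=N^\circ$ and $K=L$. The isomorphism $H_i(L)\to H_i(N^\circ)$ factors through $H_i(V')$, so $C(L)\in\D^b_f$. Proposition \ref{P: algebra}(2) handles the truncations. The first assertion follows by descending induction on the dimension of the stratum. For the second, take $Y=V=K=X$.
\end{proof}

\section{Cochains, the cup product, and the cap product}\label{S: products}

In this section and the next, $R$ has a dualizing complex $W$, all perversities are $R$-perversities, and all coefficient systems are finite. We put $\mc E^\vee=\Hom_R(\mc E,W)$. If $R$ is Gorenstein and $\mc E$ is a bounded complex of local systems of finitely generated free modules, then $\mc E^\vee$ is quasi-isomorphic to $\mc E^*=\Hom_R(\mc E,R)$.

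\begin{definition}\label{D: cochains}
For $A\subset X$ open, put
\[
I_{\bar p}H^i(X,A;\mc E)=H^i\Hom_R(I^{\bar p}C_*(X,A;\mc E),W).
\]
Put $I_{\bar p}H^i_c(X;\mc E)=\varinjlim I_{\bar p}H^i(X,X-K;\mc E)$, the limit being over compact $K$.
\end{definition}

For Gorenstein $R$ we may replace $W$ by $R$ whenever the chains form a nonnegatively graded complex of projectives. This is so over a Dedekind domain, with $\mc E=R$ and the singular chains of Section \ref{S: definition}.

\subsection{Extension from the regular strata}

\begin{definition}\label{D: deligne}
A sheaf $\mc F$ is \emph{$\bar p$-supported} if, for each singular stratum $\iota:Z\to X$, the sheaf $\iota^*\mc F$ is locally constant with stalks in $\D^{\leq\bar p(Z)}$. It is a \emph{Deligne sheaf of perversity $\bar p$} if moreover each $\iota^!\mc F$ is locally constant with stalks in $\D^{\geq\bar p(Z)+2}$.
\end{definition}

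\begin{lemma}\label{L: extension}
Let $\mc F$ be $\bar p$-supported and let $\mc F'$ be a Deligne sheaf of perversity $\bar q\geq\bar p$. Then restriction
\[
\Map(\mc F,\mc F')\to\Map(\mc F|_{X_n},\mc F'|_{X_n})
\]
is an equivalence of spaces. In particular, a map between Deligne sheaves of the same perversity is an equivalence if it is one over $X_n$.
\end{lemma}

\begin{proof}
Let $\iota$ be the closed inclusion $X_j\to X_{\geq j}$, with $j<n$. Restriction of $\RHom(\mc F,\mc F')$ from $X_{\geq j}$ to $X_{>j}$ has fiber $\RHom(\iota^*\mc F,\iota^!\mc F')$. On a small ball in a stratum $Z$, these two sheaves are constant with values $M\in\D^{\leq\bar q(Z)}$ and $M'\in\D^{\geq\bar q(Z)+2}$. Their internal Hom has value $\RHom_R(M,M')$ there, which lies in degrees $\geq2$. The same then holds for its global sections. So each restriction is an isomorphism on cohomology in degrees $\leq0$.
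\end{proof}

By (S1) and Proposition \ref{P: cone}, there are sheaves $\mc P^{\bar p}(\mc E)$ and $\mc C_{\bar p}(\mc E)$ with
\[
\Gamma_c(U;\mc P^{\bar p}(\mc E))[n]=I^{\bar p}C_*(U;\mc E),\qquad
\Gamma(U;\mc C_{\bar p}(\mc E))=I^{\bar p}C_*(U;\mc E)^\vee .
\]
Over $X_n$ the first is $\mc E\otimes o$, by Poincar\'e duality for manifolds. The second is $\mc E^\vee$ there, since it is given by singular cochains with coefficients in $\mc E^\vee$.

\begin{proposition}\label{P: deligne}
The sheaf $\mc P^{\bar p}(\mc E)$ is a Deligne sheaf of perversity $\bar p$, and $\mc C_{\bar p}(\mc E)$ is a Deligne sheaf of perversity $D\bar p$.
\end{proposition}

\begin{proof}
Let $\iota:Z\to X$ be a singular stratum of dimension $j$ and codimension $k$, and let $N\cong\R^j\times cL$ be a distinguished neighborhood. Put
\[
M'=\tau^{\leq\phi_Z}C(L)\in\D^{\leq\bar p(Z)-k+1},\qquad
M''=\tau^{>\phi_Z}C(L)\in\D^{\geq\bar p(Z)-k+2}.
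\]
Both lie in $\D^b_f$ by Proposition \ref{P: finite}. We have $C(N)\simeq M''$ and $C(N,N^\circ)\simeq M'[1]$.

By (S1) and Proposition \ref{P: cone}(2), $\iota^*\mc P^{\bar p}(\mc E)$ is constant on each closed ball in $\R^j$, with value
\[
M'[j+1-n]=M'[1-k]\in\D^{\leq\bar p(Z)}.
\]
So (S2) applies, and $\iota^!\mc P^{\bar p}(\mc E)$ is locally constant with stalk $M''[-k]\in\D^{\geq\bar p(Z)+2}$.

By Proposition \ref{P: cone}(1), $C(N)$ and $C(N,N^\circ)$ are unchanged if we replace $\R^j$ by an open ball and shorten the cone. Hence $\iota^*\mc C_{\bar p}(\mc E)$ and $\iota^!\mc C_{\bar p}(\mc E)$ are constant on $\R^j$, with values $(M'')^\vee$ and $(M'[1])^\vee$. Proposition \ref{P: algebra}(1) gives
\[
(M'')^\vee\in\D^{\leq h+k-2-\bar p(Z)},\qquad (M'[1])^\vee\in\D^{\geq h+k-\bar p(Z)}.
\]
These are the conditions for perversity $D\bar p$.
\end{proof}

\subsection{The products}

Suppose $D\bar r\geq D\bar p+D\bar q$, that is, $\bar q\geq D\bar p+\bar r$. Let $\mc G$ be a local system of finitely generated free modules. By \eqref{E: tensor}, the sheaf $\mc C_{\bar p}(\mc E)\otimes\mc P^{\bar r}(\mc G)$ is $\bar q$-supported. So by Lemma \ref{L: extension} the identity of $\mc E^\vee\otimes\mc G\otimes o$ extends uniquely to a map
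\[
\mu:\mc C_{\bar p}(\mc E)\otimes\mc P^{\bar r}(\mc G)\to\mc P^{\bar q}(\mc E^\vee\otimes\mc G).
\]

\begin{definition}\label{D: cap}
Let $K\subset X$ be closed and let $A=X-K$. The \emph{cap product}
\[
\smallfrown:I_{\bar p}H^i(X,A;\mc E)\otimes I^{\bar r}H_l(X,A;\mc G)\to I^{\bar q}H_{l-i}(X;\mc E^\vee\otimes\mc G)
\]
is defined as follows. A class $\alpha$ in the first factor is a map $R_K\to\mc C_{\bar p}(\mc E)[i]$. We let $\alpha\smallfrown-$ be the map obtained by applying $\Gamma_c(X;-)$ to
\[
\mu\circ(\alpha\otimes1):R_K\otimes\mc P^{\bar r}(\mc G)[n]\to\mc P^{\bar q}(\mc E^\vee\otimes\mc G)[n][i].
\]
If $R$ is Gorenstein, the \emph{cup product}
\[
\smallsmile:I_{\bar p}H^*(X;R)\otimes I_{\bar q}H^*(X;R)\to I_{\bar r}H^*(X;R)
\]
is induced by the unique map $\mc C_{\bar p}(R)\otimes\mc C_{\bar q}(R)\to\mc C_{\bar r}(R)$ that extends the multiplication of $R$ on $X_n$.
\end{definition}

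The cup product is associative and graded commutative, and $(\alpha\smallsmile\beta)\smallfrown x=\alpha\smallfrown(\beta\smallfrown x)$ when both sides are defined. Indeed, each identity compares two maps of sheaves that agree on $X_n$, and Lemma \ref{L: extension} applies to them. Over a field these are the products of \cite{FM} (Proposition \ref{P: compare products}).

\begin{example}
The height term in $D$ is needed even for the cup product. Let $R=\Z$ and $X=c(\R P^5)$, and take $\bar p=\bar q=3$ and $\bar r=2$. These satisfy the inequality of \cite{FM}, which uses $\bar t$ in place of $\bar t_R$. By the cone formula, $I_{\bar p}H^2(X)$ maps onto $H^2(\R P^5)=\Z/2$, while $I_{\bar r}H^4(X)=0$. The generator of $H^2(\R P^5)$ has nonzero square. So no product with these perversities restricts to the usual one on the regular stratum.
\end{example}

\section{Poincar\'e duality}\label{S: duality}

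The constant sheaf $R_X$ is $\bar0$-supported, and $\mc P^{\bar0}(R\otimes o)$ restricts to the constant sheaf $R$ on $X_n$. So the identity of that sheaf extends uniquely to a map $\Gamma:R_X\to\mc P^{\bar0}(R\otimes o)$. For compact $K$, the restriction of this section is the \emph{fundamental class}
\[
\Gamma_K\in H^0(K;\mc P^{\bar0}(R\otimes o))=I^{\bar0}H_n(X,X-K;R\otimes o).
\]
If $\bar q=D\bar p$, we can cap with $\Gamma_K$. As in \cite{FM}, we let $\mathscr D$ be the direct limit over $K$ of the maps $\alpha\mapsto(-1)^{|\alpha|n}\alpha\smallfrown\Gamma_K$.

\begin{theorem}[Poincar\'e duality]\label{T: duality}
Let $R$ be a commutative Noetherian ring with a dualizing complex. Let $X$ be any $n$-dimensional stratified pseudomanifold, let $\mc E$ be a finite coefficient system, and let $\bar p$ and $\bar q$ be monotone perversities with $\bar p+\bar q=\bar t_R$. Then
\[
\mathscr D:I_{\bar p}H^i_c(X;\mc E)\to I^{\bar q}H_{n-i}(X;\mc E^\vee\otimes o)
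\]
is an isomorphism. In particular, if $R$ is Gorenstein, $X$ is $R$-oriented and \eqref{E: dual} holds, then $\mathscr D:I_{\bar p}H^i_c(X;R)\to I^{\bar q}H_{n-i}(X;R)$ is an isomorphism.
\end{theorem}

\begin{proof}
Consider
\[
\theta=\mu\circ(1\otimes\Gamma):\mc C_{\bar p}(\mc E)\to\mc P^{\bar q}(\mc E^\vee\otimes o).
\]
By Proposition \ref{P: deligne}, both sides are Deligne sheaves of perversity $\bar q$. Over $X_n$ the map is the identity of $\mc E^\vee$. So $\theta$ is an equivalence by Lemma \ref{L: extension}.

It remains to identify $\mathscr D$ with the map that $\theta$ induces on $H^i_c(X;-)$. Let $K$ be compact, and let $1_K\in H^0_c(X;R_K)$ be the unit section, so that $\Gamma_K=(1\otimes\Gamma)_*1_K$. For $\alpha:R_K\to\mc C_{\bar p}(\mc E)[i]$ we have, up to a sign depending only on $i$ and $n$,
\[
\alpha\smallfrown\Gamma_K=\mu_*(\alpha\otimes\Gamma)_*1_K=\theta_*(\alpha_*1_K).
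\]
Finally, $\alpha\mapsto\alpha_*1_K$ is the canonical map $H^i_K(X;\mc C_{\bar p}(\mc E))\to H^i_c(X;\mc C_{\bar p}(\mc E))$. These maps are compatible as $K$ grows, and their direct limit is an isomorphism.
\end{proof}

\begin{remark}\label{R: special}
The earlier dualities for linear dual cochains arise as follows.
\begin{enumerate}
\item Let $R$ be a Dedekind domain, let $\bar p$ be ordinary, and put $\bar q_0=\bar t-\bar p$. Suppose each $I^{\bar p}H_{\bar q_0(Z)}(L;R)$ is torsion free, which is the Goresky--Siegel condition. Then the stalks $(M'')^\vee$ lie in $\D^{\leq\bar q_0(Z)}$, so $\mc C_{\bar p}(R)$ is also a Deligne sheaf of perversity $\bar q_0$. We may therefore replace $\bar q$ by $\bar q_0$ in Theorem \ref{T: duality}, as in \cite{GS,F20}.
\item Let $R$ be Gorenstein and $\bar p$ ordinary. Suppose the modules $I^{\bar p}H_*(L;\mc E)$ are supported at maximal ideals of height $d$. In the same way, $\bar q$ may be replaced by the ordinary perversity $\bar t+d-\bar p$. For $d=1$ this is the superduality of Cappell and Shaneson \cite{CS}.
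\item Over a principal ideal domain, an $R$-perversity amounts to an integer $\bar p(Z,0)$ and a set $\Phi_Z$ of nonzero primes for each $Z$. This is a torsion-sensitive perversity in the sense of \cite{F19}. The sheaf built there from a local system, by successive pushforward and truncation, satisfies Definition \ref{D: deligne}. By Lemma \ref{L: extension}, its compactly supported hypercohomology is computed by the singular chains of Section \ref{S: definition}.
\end{enumerate}
\end{remark}

\section{Necessity of the hypotheses}\label{S: converse}

Now let $R$ be any commutative Noetherian ring. We use Definition \ref{D: cochains} with $W$ an injective resolution of $R$. In order to vary the space, we consider perversities $\bar p(k,\fp)$ that depend on a stratum only through its codimension $k\geq1$.

\begin{theorem}\label{T: converse}
For monotone perversities $\bar p$ and $\bar q$ of this kind, the following are equivalent.
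\begin{enumerate}
\item For every compact oriented stratified pseudomanifold $X$ and every bounded complex $\mc E$ of local systems of finitely generated free modules, $I^{\bar p}H_*(X;\mc E)$ is finitely generated, and
\[
I_{\bar p}H^i(X;\mc E)\cong I^{\bar q}H_{\dim X-i}(X;\mc E^*)
\]
as $R$-modules for all $i$.
\item $R$ is Gorenstein, and $\bar p(k,\fp)+\bar q(k,\fp)=k+\hgt\fp-2$ for all $k$ and $\fp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement 2 implies statement 1 by Proposition \ref{P: finite} and Theorem \ref{T: duality}.

For the converse we first note a fact about localization. If $M$ is bounded and $M_\fp$ has cohomology of finite length, then for monotone $\phi$ the truncation triangle of $M$ localizes to the standard truncation triangle of $M_\fp$ in degree $\phi(\fp)$. Indeed, $\phi$ is bounded below, since $R$ has finitely many minimal primes, and so $\tau^{>\phi}M$ is bounded below. Lemma \ref{L: bass} then shows that both triangles are truncation triangles for the restriction of $\phi$ to $\Spec R_\fp$.

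Fix $k$ and $\fp$, and put
\[
u=k-1-\bar p(k,\fp),\qquad v=k-1-\bar q(k,\fp).
\]
Let $K$ be the Koszul complex on elements $x_1,\dots,x_m\in R$ that generate $\fp R_\fp$. Let $L=S^{k-1}$, let $X$ be its suspension with the two suspension points as singular strata, and let $\mc E$ be the constant system $K[u-1]\oplus K[u]$. Let $C$ and $C'$ be the chain complexes of $L$ with coefficients in $\mc E$ and $\mc E^*$, localized at $\fp$. We will use only that $C$ and $C'$ have homology of finite length and that $K_\fp[u-1]\oplus K_\fp[u]$ is a summand of $C$.

By Proposition \ref{P: cone}, the intersection chain complex of $X$ is the pushout of two copies of one truncation map. In homological indexing this gives
\begin{equation}\label{E: suspension}
\begin{aligned}
I^{\bar p}C_*(X;\mc E)_\fp&\simeq\tau_{<u}C\oplus(\tau_{\geq u}C)[1],\\
I^{\bar q}C_*(X;\mc E^*)_\fp&\simeq\tau_{<v}C'\oplus(\tau_{\geq v}C')[1].
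\end{aligned}
\end{equation}
The first complex has $\tau_{<u}(K_\fp[u-1])=\kappa(\fp)[u-1]$ as a summand. By the finite generation in statement 1, dualizing commutes with localization. So a shift of $\Ext^*_{R_\fp}(\kappa(\fp),R_\fp)$ is a summand of $I_{\bar p}H^*(X;\mc E)_\fp$. The latter vanishes in large degrees, by statement 1 and the second line of \eqref{E: suspension}. Hence $R_\fp$ is Gorenstein.

Put $d=\hgt\fp$. For a module of finite length over $R_\fp$, the groups $\Ext^*(-,R_\fp)$ are concentrated in degree $d$, where they have the same length as the module. Let $c_i$, $c'_i$, $e_i$ and $e'_i$ be the lengths of the $i$th homology of $C$, $C'$ and the two complexes in \eqref{E: suspension}. Poincar\'e duality for the manifold $L$ gives $c_i=c'_{k-1-d-i}$, and statement 1 gives $e_i=e'_{k-d-i}$. From \eqref{E: suspension} we compute
\[
\sum_i ie_i=\sum_i ic_i+\sum_{i\geq u}c_i,\qquad
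\sum_i ie'_{k-d-i}=\sum_i ic_i+\sum_{i\geq k-d-v}c_i .
\]
These are equal, and $c_{u-1}$ and $c_u$ are positive. Therefore $u=k-d-v$, which is the required formula.
\end{proof}

\begin{remark}
Complexes of coefficients are needed only to detect extreme values of $\bar p$. If $m\leq\bar p(k,\fp)\leq k-2$, a single local system of free modules suffices for $k$ and $\fp$. To see this, give the $l$th circle of the torus $T^m$ the rank two system with monodromy
\[
\begin{pmatrix}1+x_l&1\\x_l&1\end{pmatrix}\in SL_2(R).
\]
Its chain complex is equivalent to $R\xrightarrow{x_l}R$. So the external tensor product of these self-dual systems has chain complex $K$. Pull it back to
\[
L=T^m\times\bigl((S^{u-1}\times S^{k-m-u})\amalg(S^u\times S^{k-1-m-u})\bigr),
\]
and apply the proof above to the suspension of $L$.
\end{remark}

\section{Arbitrary rings}\label{S: any ring}

In this section $R$ is any associative ring with unit, $\mc E$ is any local system of left $R$-modules on $X_n$, and $M$ is any left $R$-module, with injective resolution $W$. Let $\bar p$ and $\bar q$ be ordinary perversities with $\bar p+\bar q=\bar t$. Using the singular chains of Section \ref{S: pm}, put
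\[
I_{\bar p}H^i(X,A;\mc E,M)=H^i\Hom_R(I^{\bar p}S_*(X,A;\mc E),W),
\]
and define compact supports as before. Let $\mathbf RI^{\bar q}H_*(X;\mc E,M)$ be the homology of the product total complex of
\[
I^{\bar q}S_*(X;\Hom_R(\mc E,W^0)\otimes o)\to I^{\bar q}S_*(X;\Hom_R(\mc E,W^1)\otimes o)\to\cdots .
\]
Neither group depends on $W$, which is unique up to chain homotopy. For a manifold and $\mc E=R$, they are the usual cohomology with coefficients in $M$ and homology with coefficients in $M\otimes o$. On a singular space the resolution matters, because intersection chains are only left exact in the coefficients.

\begin{theorem}\label{T: any ring}
For every $n$-dimensional stratified pseudomanifold $X$ and every open $A\subset X$ there is a cap product
\[
I_{\bar p}H^i(X,A;\mc E,M)\otimes I^{\bar0}H_l(X,A;o)\to\mathbf RI^{\bar q}H_{l-i}(X;\mc E,M).
\]
Cap product with the integral fundamental classes induces an isomorphism
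\[
\mathscr D:I_{\bar p}H^i_c(X;\mc E,M)\to\mathbf RI^{\bar q}H_{n-i}(X;\mc E,M).
\]
\end{theorem}

\begin{proof}
For ordinary perversities the truncations are the standard ones. So Definition \ref{D: chains} and Proposition \ref{P: cone} apply over any ring, and by Proposition \ref{P: compare chains} we may interchange $I^{\bar p}C_*$ and $I^{\bar p}S_*$. The complexes $C(L)$ are bounded, by induction and \eqref{E: ss}. Apart from boundedness, the proof of Proposition \ref{P: deligne} used finite generation only in order to apply Proposition \ref{P: algebra}(1).

Let $I$ be an injective $R$-module. Then $\Hom_R(-,I)$ is exact, so it takes $\D^{\leq a}$ to $\D^{\geq-a}$ and $\D^{\geq a}$ to $\D^{\leq-a}$. The proof of Proposition \ref{P: deligne}, with $h=0$, therefore shows that
\[
\mc C(I):U\mapsto\Hom_R(I^{\bar p}S_*(U;\mc E),I)
\quad\text{and}\quad
\mc Q(I)=\mc P^{\bar q}(\Hom_R(\mc E,I)\otimes o)
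\]
are Deligne sheaves of perversity $\bar q$ with values in $\D(\Z)$. Both restrict to $\Hom_R(\mc E,I)$ on $X_n$, naturally in $I$. Lemma \ref{L: extension} gives maps
\[
\mu_I:\mc C(I)\otimes\mc P^{\bar0}(o)\to\mc Q(I)
\]
such that $\mu_I\circ(1\otimes\Gamma)$ is an equivalence. The same lemma shows that the spaces $\Map(\mc C(I)\otimes\mc P^{\bar0}(o),\mc Q(I'))$ are the discrete sets of maps of local systems over $X_n$. So the $\mu_I$ form a coherent natural transformation in $I$.

Apply this to the cosimplicial injective module that corresponds to $W$ under the Dold--Kan correspondence, and take totalizations. We obtain sheaves $\mc C$ and $\mc Q$ and a map $\mu:\mc C\otimes\mc P^{\bar0}(o)\to\mc Q$ for which $\mu\circ(1\otimes\Gamma)$ is an equivalence. The sections of $\mc C$ over $U$ are $\Hom_R(I^{\bar p}S_*(U;\mc E),W)$.

The sheaves $\mc Q(I)\simeq\mc C(I)$ lie in degrees $\geq0$. So the fiber of the map from $\mc Q$ to the $s$th partial totalization lies in degrees $>s$, and $\Gamma_c(X;-)$ commutes with this totalization. Hence $\Gamma_c(X;\mc Q)[n]$ is the product total complex that defines $\mathbf RI^{\bar q}H_*$. Definition \ref{D: cap} and the proof of Theorem \ref{T: duality} now apply unchanged.
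\end{proof}

Over $\Z$ the resolution can be removed. We assume $-1\leq\bar p(Z)\leq\codim Z-1$, so that $\bar q$ satisfies the same bounds. Other values give no new groups \cite[Lemma 2.4]{F10}. Let $J^{\bar q}_*(X)$ be the complex of relative singular chains $\xi\in S_*(X,X^{n-1};\Z)$ such that $m\xi=a+\partial b$ for some $m\neq0$ and some integral combinations $a,b$ of $\bar q$-allowable simplices.

\begin{corollary}\label{C: integers}
Let $X$ be any oriented $n$-dimensional stratified pseudomanifold, and define integral intersection cohomology by applying $\Hom(-,\Z)$ to intersection chains. Cap product with the fundamental class gives an isomorphism
\[
I_{\bar p}H^i_c(X;\Z)\to H_{n-i}(J^{\bar q}_*(X)).
\]
\end{corollary}

\begin{proof}
With these bounds an allowable simplex has its interior in $X_n$. So intersection chains with constant coefficients $G$ lie in $S_*(X,X^{n-1};G)$. In particular, $I^{\bar p}S_*(X,X-K;\Z)$ embeds in the free group $S_*(X)/(S_*(X-K)+S_*(X^{n-1}))$ and is free. Hence its dual computes the cohomology in Theorem \ref{T: any ring}, where we take $W=(\Q\to\Q/\Z)$.

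Let $A(G)\subset S_*(X,X^{n-1};G)$ be spanned by the $\bar q$-allowable simplices, and put $A^+(G)=A(G)+\partial A(G)$. The inclusion $I^{\bar q}S_*(X;G)\subset A^+(G)$ is a quasi-isomorphism, by an observation also used for hypergraphs in \cite{BLRW}. Indeed, a cycle $a+\partial b$ is homologous to the intersection cycle $a$. If an intersection cycle equals $\partial(a+\partial b)=\partial a$, then $a$ is an intersection chain.

Finally, $A^+(\Q)\to A^+(\Q/\Z)$ is onto, with kernel $J^{\bar q}_*(X)$. So this kernel is quasi-isomorphic to the total complex in Theorem \ref{T: any ring}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{L: links}}\label{A: links}

For part 1, view an $m$-simplex of $\Lambda=\Lk_{E(X)}(x)$ as a map $\sigma$ on $\{t\in\R^{m+1}_{\geq0}:\sum t_i\leq1\}$ with $\sigma(0)=x$. For $\epsilon\in(0,1]^{m+1}$ put
\[
\sigma_\epsilon(t)=\sigma(\epsilon_0t_0,\dots,\epsilon_mt_m).
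\]
This defines a simplicial map $\Lambda\times G\to\Lambda$, where $G$ is the nerve of the contractible groupoid on the set $(0,1]$. Let $\Lambda_l$ consist of those $\sigma$ for which $\sigma_{(1/l,\dots,1/l)}$ has image in $U$. Then $\Lambda_1=\Lk_{E(U)}(x)$, and $\Lambda$ is the increasing union of the $\Lambda_l$. The map above preserves each $\Lambda_l$, and scaling by $1/l$ takes $\Lambda_l$ into $\Lambda_1$. So this scaling is inverse to the inclusion $\Lambda_1\subset\Lambda_l$ up to $G$-homotopy, and the inclusion is a categorical equivalence. Such equivalences are closed under filtered colimits, which proves part 1.

For part 2 we show that the back face map has the right lifting property for $\partial\Delta^m\subset\Delta^m$. Write the cone on $\Delta^m$ as $(\Delta^m\times[0,1])/(\Delta^m\times0)$. A lifting problem gives a map to $N=\R^j\times cL$ on the image of
\[
(\partial\Delta^m\times[0,1])\cup(\Delta^m\times\{0,1\}),
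\]
which takes the apex to $x$ and all other points into $N^\circ$. We extend its three coordinates separately. The $\R^j$-coordinate extends by the Tietze theorem. So does the radial coordinate, and adding a small multiple of the distance to the given closed set makes it positive away from the apex.

The $L$-coordinate is given on $(\partial\Delta^m\times(0,1])\cup(\Delta^m\times1)$, and its stratum does not depend on the second variable. Since $E(L)$ is a quasi-category, $E(L)^{\Delta^m}\to E(L)^{\partial\Delta^m}$ is an isofibration. Paths within a stratum are invertible in $E(L)$, so the given map on $\partial\Delta^m\times[1/(l+1),1/l]$ is an invertible edge of $E(L)^{\partial\Delta^m}$. Lifting these edges for $l=1,2,\dots$ extends the $L$-coordinate over $\Delta^m\times(0,1]$, with stratum still independent of the second variable.

The resulting map to $N$ is continuous at the apex, because $L$ is compact and the radial coordinate tends to $0$. It is the required exit simplex. \hfill\qedsymbol

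\section{Comparison with the chains and products of \cite{FM}}\label{A: comparison}

For constant coefficients the first result is in \cite{CST2}. We use King's method of comparison \cite{Ki}.

\begin{proposition}\label{P: compare chains}
For an ordinary perversity $\bar p$ and a local system $\mc E$ over any ring, the inclusion $I^{\bar p}C_*(X;\mc E)\to I^{\bar p}S_*(X;\mc E)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The functor $I^{\bar p}S_*(-;\mc E)$ has compact supports, satisfies Mayer--Vietoris, and is invariant under stratified homotopy. Its homology on $cL$ vanishes in degrees $\geq\dim L-\bar p(\text{vertex})$, and in lower degrees the inclusion of $L$ is an isomorphism. See \cite[Section 2.2]{FM} and \cite[Section 2]{F07}. By Proposition \ref{P: cone}, the cofiber $Q$ of the inclusion is therefore a cosheaf. It vanishes on open subsets of $X_n$.

Suppose $Q$ vanishes on open subsets of $X_{>j}$. By Mayer--Vietoris, $Q(U)$ for $U\subset X_{\geq j}$ depends only on $U\cap X_j$, so $Q$ defines a cosheaf on the manifold $X_j$. The two cone formulas agree, so this cosheaf vanishes on every convex open subset of a distinguished chart $\R^j$. By Mayer--Vietoris and directed unions it vanishes on all open sets. Descending induction on $j$ finishes the proof.
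\end{proof}

\begin{proposition}\label{P: compare products}
With constant coefficients in a field $F$, the products of Definition \ref{D: cap} are the corresponding products of \cite{FM}. If $X$ is $F$-oriented, the fundamental classes also agree.
\end{proposition}

\begin{proof}
Write $S^{\bar p}(U)=I^{\bar p}S_*(U;F)$. The products of \cite[Section 4]{FM} come from the diagonal and the cross product,
\[
S^{\bar r}(U)\to I^{Q_{\bar q,\bar p}}S_*(U\times U;F)\xleftarrow{\ \simeq\ }S^{\bar q}(U)\otimes S^{\bar p}(U),
\]
where $Q_{\bar q,\bar p}$ is the product perversity of \cite[Theorem 3.1]{FM}. Both maps are strictly natural in $U$. So they give a transformation $\bar d:S^{\bar r}\to S^{\bar q}\otimes S^{\bar p}$ of functors from open sets to $\D(F)$. Dualizing gives a map of sheaves $\mc C_{\bar q}\otimes\mc C_{\bar p}\to\mc C_{\bar r}$ that is the usual multiplication on $X_n$. By Lemma \ref{L: extension}, the cup products agree.

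For open $V$, let $\Nat_V$ denote the complex of derived natural transformations of functors on the open subsets of $V$. Evaluation and $\bar d$ give maps
\[
\Hom(S^{\bar p}(V),F)\to\Nat_V(S^{\bar q}\otimes S^{\bar p},S^{\bar q})\to\Nat_V(S^{\bar r},S^{\bar q}),
\]
natural in $V$. By (S1), the last term is $\RHom(\mc P^{\bar r}[n]|_V,\mc P^{\bar q}[n]|_V)$. So the composite is adjoint to a map of sheaves $\mu':\mc C_{\bar p}\otimes\mc P^{\bar r}\to\mc P^{\bar q}$.

A cocycle $\alpha$ that vanishes on $S^{\bar p}(A)$ goes to the transformation $(1\otimes\alpha)\bar d$, which vanishes on open subsets of $A$. Thus Definition \ref{D: cap}, applied to $\mu'$, gives the composite
\[
S^{\bar r}(X,A)\xrightarrow{\bar d}S^{\bar q}(X)\otimes S^{\bar p}(X,A)\xrightarrow{1\otimes\alpha}S^{\bar q}(X),
\]
which is the cap product of \cite{FM}. Over $X_n$, the map $\mu'$ is an endomorphism of the local system $F\otimes o$. It is the identity, because cap product with $1$ is the identity on local homology. So $\mu'=\mu$ by Lemma \ref{L: extension}.

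Finally, \cite[Section 5]{FM} shows that $I^{\bar0}H_i(X,X-\{x\};F)=0$ for $i\neq n$. So $\mc P^{\bar0}(F)$ is concentrated in degree $0$. The fundamental classes constructed there are compatible as $K$ grows, so they define a global section of this sheaf. Over $X_n$ that section is the orientation. By Lemma \ref{L: extension} it equals $\Gamma$.
\end{proof}

\end{document}
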